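\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\|#1\|}

\title{Elementary Proofs for Gaussian KDE Mode Finding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How quickly can one approximately maximize an average of $n$ Gaussians in $\R^d$?
Lee, Li, Musco, Phillips and Tai gave one approximation scheme for low dimensions and one for high dimensions. Their analysis uses Renegar's algorithm for polynomial inequalities, Kirszbraun's extension theorem, the Johnson--Lindenstrauss lemma, the mean-shift iteration and three coreset theorems. We prove both results, with the same or better running times, using none of these.

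In high dimensions, Jensen's inequality shows that an average of a few data points is nearly optimal, and two variance computations let us search these averages quickly. In low dimensions, we maximize polynomials that lie below the density everywhere and whose critical points are eigenvalues of explicit matrices. The two proofs are independent.
\end{abstract}

\section{Introduction}

The Gaussian kernel density estimate (KDE) turns a finite point set into a smooth function, and its highest point, the \emph{mode}, is one of the simplest summaries of the data. The function can have many local maxima, so local search need not find the mode. In this paper we give short, self-contained proofs of the two main algorithmic theorems of Lee, Li, Musco, Phillips and Tai~\cite{LLMPT} on this problem.

\paragraph{Problem Definition.}
For a finite multiset $S\subset\R^d$, write
\[
G_S(x)=\frac1{|S|}\sum_{p\in S}e^{-\norm{x-p}^2},
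\qquad M_S=\max_{x\in\R^d}G_S(x).
\]
The input is a set $P$ of $n$ points, parameters $\eps,\delta\in(0,1/2]$, and a number $\rho>0$ with $M_P\ge\rho$. An \emph{$\eps$-approximate mode} is a point $x'$ with $G_P(x')\ge(1-\eps)M_P$. Throughout,
\[
\alpha=\eps\rho/10\le 1/20,\qquad L=\log(1/\alpha)>2 .
\]
Logarithms are natural. Inside running times they are read as being at least $2$, so that $L=\Theta(\log\frac1{\eps\rho})$. We count operations on a real RAM with floor, square root, $\exp$, $\log$ and uniform random integers.

\paragraph{Known Results.}
Theorem~1 of~\cite{LLMPT} finds an $\eps$-approximate mode with probability $1-\delta$ in time
$O\big(nd+\frac{d}{\eps^2\rho}\log\frac1{\rho\delta}\,(\log\frac d{\eps\rho})^{O(d)}\big)$.
Its proof passes to a coreset~\cite{ZP}, takes Taylor expansions near grid points, and calls Renegar's algorithm~\cite{Ren}. Theorem~2 of~\cite{LLMPT} has the bound of our Theorem~\ref{thm:high}, with $L^{O(L^3/\eps^2)}$ in place of $e^{O(L^2/\eps)}$. Its proof combines the low dimensional algorithm with a Johnson--Lindenstrauss projection and two more coresets~\cite{LMST,PT}. The solution is lifted back by a mean-shift step, analyzed with Kirszbraun's theorem.

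Luo, Musco and Widdershoven~\cite{LMW} extend the projection and lifting argument to other kernels and pair it with grid search. They also observe that, for constant $\eps$, time $d\cdot2^{O(\log^2n)}$ follows from the universal centers of Shenmaier~\cite{She}, and that approximate Carath\'eodory theorems~\cite{Bar,BHR} give similar bounds. That observation is the closest precedent for our high dimensional argument. It does not by itself give Theorem~\ref{thm:high}, whose quasi-polynomial term involves neither $n$ nor $d$.

\paragraph{Related Work.}
Our ingredients have classical sources. Replacing a convex combination by a short random average is Maurey's method~\cite{Pis}, and our Jensen bound is the one behind the EM view of mean-shift~\cite{CP}. The hashing map is CountSketch~\cite{CCF}, and Lemma~\ref{lem:hilbert} is the Hilbert space sampling bound of~\cite{LMST}. Adding dominant even powers to a polynomial, so that its critical points solve an eigenvalue problem, is the method of Hanzon and Jibetean~\cite{HJ}, which builds on that of Stetter and M\"oller. Separating linear forms are standard in real algebraic geometry~\cite{BPR}. From~\cite{LLMPT} we keep the use of Taylor polynomials near grid points, and the plan of repeating a trial and testing its outputs on a sample.

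\paragraph{Our Approach and Result.}
In low dimensions, we truncate $e^{-t}$ at an odd degree, which gives a lower bound for all $t$. The local problems then need no constraints, and it is enough to list critical points, which linear algebra does.

\begin{theorem}[Low dimensional regime]\label{thm:low}
With probability at least $1-\delta$, an $\eps$-approximate mode of $P$ can be found in time
\[
O\Big(nd+\frac{L^{O(d)}}{\eps^2\rho}\log\frac1\delta\Big).
\]
\end{theorem}

In high dimensions, we try all averages of $O(L/\eps)$ sample points. Hashing is used only to score these candidates. They already lie in $\R^d$, so there is no low dimensional problem to solve and nothing to lift.

\begin{theorem}[High dimensional regime]\label{thm:high}
With probability at least $1-\delta$, an $\eps$-approximate mode of $P$ can be found in time
\[
O\Big(nd+e^{O(L^2/\eps)}\log\frac1\delta
+\min\Big\{nd\log\frac1\delta,\ \frac d{\eps^2\rho^2}\log^2\frac1\delta\Big\}\Big).
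\]
\end{theorem}

These imply Theorems~1 and~2 of~\cite{LLMPT} for all values of the parameters. We do not revisit the separate planar algorithm of that paper. The whole proof of Theorem~\ref{thm:high} consists of Lemmas~\ref{lem:avg}, \ref{lem:hash} and~\ref{lem:hilbert} and Section~\ref{sec:high}; it uses only the inequalities of Jensen, Chebyshev and Hoeffding. Theorem~\ref{thm:low} uses Bernstein's inequality, Sturm's theorem for polynomials in one variable, and a routine for finding frequent items in a list.

\section{KDE mode finding via eigenvalues}\label{sec:eig}

This section gives a deterministic algorithm for low dimensions. Call $z\in\R^d$ a \emph{joint eigenvalue} of matrices $A_1,\dots,A_d$ if some vector $v\ne0$ satisfies $A_iv=z_iv$ for all $i$. The matrices need not commute.

\begin{lemma}\label{lem:joint}
Given real $N\times N$ matrices $A_1,\dots,A_d$ and numbers $B\ge1>h>0$, in time $(dN)^{O(1)}\log(2B/h)$ we can list at most $N$ points such that every joint eigenvalue in $[-B,B]^d$ is within $\ell_\infty$ distance $h$ of one of them.
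\end{lemma}

The proof, in Appendix~\ref{app}, merges two coordinates into one and recurses. The lemma gives all the polynomial optimization that we need.

\begin{lemma}\label{lem:crit}
Let $F(x)=f(x)-\sum_{i=1}^dx_i^D$, where $D\ge2$ and $f$ is a polynomial of degree less than $D$, and let $0<h<1$. In time $D^{O(d)}\log(2/h)$ we can list $D^{O(d)}$ points such that every critical point of $F$ in $[-1,1]^d$ is within distance $h$ of one of them.
\end{lemma}

\begin{proof}
Let $v(x)$ be the vector of all $N=\binom{dD+d}{d}=D^{O(d)}$ monomials of degree at most $dD$. An entry of $x_iv(x)$ either has degree at most $dD$, or has degree $dD+1$ and is divisible by some $x_j^{D-1}$. In the second case, replace this factor by $\partial_jf/D$. That lowers the degree, and does not change the value at any critical point of $F$.

Every entry is now a linear combination of the entries of $v(x)$. We have thus written down a matrix $A_i$ with $A_iv(z)=z_iv(z)$ at every critical point $z$. Also $v(z)\neq0$, since one entry is $1$. Apply Lemma~\ref{lem:joint} with $B=1$ and accuracy $h/d$.
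\end{proof}

\subsection{Algorithm for Searching Polynomial Lower Bounds}

Let $\ell=2\lceil e(\sqrt L+2)^2\rceil=O(L)$ and $\tau(t)=\sum_{j<\ell}(-t)^j/j!$. Since $\ell$ is even, Taylor's theorem gives $0\le e^{-t}-\tau(t)\le t^\ell/\ell!\le(et/\ell)^\ell$ for $t\ge0$. As $2^{-\ell}\le\alpha$, we get
\begin{equation}\label{eq:taylor}
\tau(t)\le e^{-t}\quad(t\ge0),
\qquad
\tau(t)\ge e^{-t}-\alpha\quad\big(0\le t\le(\sqrt L+2)^2\big).
\end{equation}
Write $\hat p$ for a nearest point to $p$ in the grid $d^{-1/2}\mathbb Z^d$, so $\norm{p-\hat p}\le1/2$. For a multiset $S$ of $s$ points and a grid point $q$, let $S_q=\{p\in S:\norm{\hat p-q}\le\sqrt L+1\}$, and define
\[
H_q(x)=\frac1s\sum_{p\in S_q}e^{-\norm{x-p}^2},
\qquad
F_q(x)=\frac1s\sum_{p\in S_q}\tau(\norm{x-p}^2)-\sum_{i=1}^d(x_i-q_i)^{2\ell}.
\]
Then $F_q\le H_q\le G_S\le1$ on all of $\R^d$. The Gaussian kernel is $1$-Lipschitz, and hence so are $H_q$ and $G_S$.

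\begin{algorithm}[H]
\caption{Searching polynomial lower bounds}\label{alg:low}
\textbf{input}: a multiset $S\subset\R^d$ of size $s$, parameters $\eps,\rho$
\begin{algorithmic}[1]
\FOR{each grid point $q$ with $|S_q|>\rho s/2$}
\STATE Apply Lemma~\ref{lem:crit} to $F_q$, in the variable $x-q$, with $D=2\ell$ and $h=\alpha$
\STATE Give each listed point $y$ the score $H_q(y)$
\ENDFOR
\STATE \textbf{return} a point of highest score (any point, if none was listed)
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:det}
Algorithm~\ref{alg:low} runs in time $sL^{O(d)}$. If $M_S\ge3\rho/4$, its output $x'$ satisfies $G_S(x')\ge M_S-3\alpha$.
\end{theorem}

\begin{proof}
Let $x$ maximize $G_S$, and take $q=\hat x$. A point outside $S_q$ is farther than $\sqrt L$ from $x$, so its kernel value is below $\alpha$. Thus $|S_q|/s\ge M_S-\alpha>\rho/2$, and $q$ is processed. A point in $S_q$ is within $\sqrt L+2$ of $x$, so~\eqref{eq:taylor} applies to it. Finally $\sum_i(x_i-q_i)^{2\ell}\le2^{-2\ell}\le\alpha$. Together these give $F_q(x)\ge M_S-2\alpha>0$.

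Since $F_q(z)\le1-\sum_i(z_i-q_i)^{2\ell}$ for all $z$, the polynomial $F_q$ attains its maximum, at a critical point $z\in q+[-1,1]^d$. Some listed point $y$ is within $\alpha$ of $z$, and its score is
\[
H_q(y)\ge H_q(z)-\alpha\ge F_q(z)-\alpha\ge M_S-3\alpha .
\]
No score exceeds the value of $G_S$ at the same point, so the guarantee follows.

For the running time, let $K$ be the number of grid points of norm at most $\sqrt L+1$. Their cells have volume $d^{-d/2}$ and lie in a ball of radius $r=\sqrt L+3/2$, whose volume is at most $(2\pi e/d)^{d/2}r^d$. Hence $K=L^{O(d)}$. Enumerate these offsets coordinate by coordinate, and use them to write down the $sK$ pairs $(q,p)$ with $p\in S_q$.

Misra and Gries~\cite{MG} find all values that occur more than $m/\kappa$ times in a list of length $m$, using $O(m\log\kappa)$ comparisons. With $\kappa=\lceil2K/\rho\rceil$, so that $\log\kappa=O(dL)$, this finds the grid points of Step~1. Binary search among them then collects their sets $S_q$. For each such $q$, expanding $F_q$, applying Lemma~\ref{lem:crit} and scoring take time $|S_q|L^{O(d)}$. Since $\sum_q|S_q|=sK$, the total is $sL^{O(d)}$.
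\end{proof}

\section{Averaging and hashing for KDE mode finding}\label{sec:avg}

We turn to high dimensions. A \emph{$k$-average} of $S$ is the mean of $k$ points of $S$, with repetitions allowed. The key lemma says that one of these is nearly a mode.

\begin{lemma}\label{lem:avg}
For every $k\ge1$, some $k$-average $y$ of $S$ satisfies $G_S(y)\ge M_S^{1+1/k}$.
\end{lemma}

\begin{proof}
Let $x$ maximize $G_S$. Draw $p\in S$ with probability $e^{-\norm{x-p}^2}/(|S|M_S)$. The equation $\nabla G_S(x)=0$ says that $\E p=x$. By Jensen's inequality,
\[
\E\norm{x-p}^2\le\log\E e^{\norm{x-p}^2}=\log(1/M_S).
\]
The mean of $k$ independent draws has $1/k$ times this variance, so some $k$-average $y$ has $\norm{y-x}^2\le\frac1k\log(1/M_S)$. Fix this $y$. By Jensen's inequality again,
\[
\frac{G_S(y)}{M_S}=\E e^{\norm{x-p}^2-\norm{y-p}^2}
\ge e^{\E[\norm{x-p}^2-\norm{y-p}^2]}
=e^{-\norm{y-x}^2}\ge M_S^{1/k}.\qedhere
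\]
\end{proof}

To score the averages without paying a factor $d$ for each, we hash coordinates. Choose independent uniform buckets $b_i\in\{1,\dots,m\}$ and signs $\sigma_i\in\{\pm1\}$ for $i\le d$, and set $(\Pi v)_j=\sum_{i:\,b_i=j}\sigma_iv_i$. The map $\Pi:\R^d\to\R^m$ is linear and takes time $O(d+m)$ to apply. We can afford a very large $m$, so a second moment bound is enough.

\begin{lemma}\label{lem:hash}
For every $v\in\R^d$, we have
$\Pr\big[\,|e^{-\norm{\Pi v}^2}-e^{-\norm v^2}|>\alpha\,\big]\le2/(m\alpha^2)$.
\end{lemma}

\begin{proof}
Let $t=\norm v^2$. The terms of
$\norm{\Pi v}^2-t=2\sum_{i<j}\sigma_i\sigma_j\mathbf 1[b_i=b_j]\,v_iv_j$
have mean zero and are uncorrelated, so the sum has variance at most $2t^2/m$. By Chebyshev's inequality it has absolute value at most $\alpha t$, except with probability $2/(m\alpha^2)$. In that case the two exponentials differ by at most $\alpha te^{-t/2}\le\alpha$.
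\end{proof}

We never use the dimensionality reduction theorem of~\cite{LLMPT}. Since it is of independent interest, we record that Jensen's inequality proves it as well.

\begin{proposition}\label{prop:dr}
Let $x^*$ maximize $G_P$, and let $\Phi$ be a map into Euclidean space such that $\norm{u-v}^2\le\norm{\Phi u-\Phi v}^2\le(1+\gamma)\norm{u-v}^2$ for $u,v\in P\cup\{x^*\}$. Then $M_{\Phi P}\ge M_P^{1+\gamma}$. Moreover, for any $y$, the mean $x'$ of $P$ with weights proportional to $e^{-\norm{y-\Phi p}^2}$ satisfies $G_P(x')\ge G_{\Phi P}(y)$.
\end{proposition}

\begin{proof}
Convexity of $t^{1+\gamma}$ gives $G_{\Phi P}(\Phi x^*)\ge G_P(x^*)^{1+\gamma}$. Next, draw $p,p'$ independently according to the weights. Then
$\E\norm{x'-p}^2=\frac12\E\norm{p-p'}^2\le\frac12\E\norm{\Phi p-\Phi p'}^2\le\E\norm{y-\Phi p}^2$.
Hence $G_P(x')/G_{\Phi P}(y)=\E e^{\norm{y-\Phi p}^2-\norm{x'-p}^2}\ge1$.
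\end{proof}

With $\gamma=\eps/(2L)$, an $\eps/2$-approximate mode of $\Phi P$ thus lifts to an $\eps$-approximate mode of $P$.

\section{Final Algorithms}

It remains to remove the dependence on $n$, which we do by uniform sampling.

\subsection{Two Sampling Bounds}

A \emph{sample of size $s$} means $s$ independent uniform draws from $P$ if $s<n$, and $P$ itself otherwise. In the second case the lemmas below are trivial.

\begin{lemma}\label{lem:net}
Let $\beta=\eps M_P/10$, and let $S$ be a sample of size
$s=\big\lceil\frac{300}{\eps^2\rho}\log\big(\frac{2n}\delta(3\sqrt L/\alpha)^d\big)\big\rceil$.
With probability at least $1-\delta$, we have $|G_S-G_P|\le3\beta$ on all of $\R^d$.
\end{lemma}

\begin{proof}
Note that $\alpha\le\beta$. Outside the balls of radius $\sqrt L$ around the points of $P$, both functions lie in $[0,\alpha]$. The union of these balls has an $\alpha$-net of size at most $n(3\sqrt L/\alpha)^d$. At a fixed net point, $G_S$ is an average of independent variables in $[0,1]$ with variance at most $M_P$. By Bernstein's inequality, it differs from $G_P$ by more than $\beta$ with probability at most $2e^{-s\beta^2/(3M_P)}\le2e^{-s\eps^2\rho/300}$. Take a union bound. Both functions are $1$-Lipschitz, so moving off the net adds at most $2\alpha$.
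\end{proof}

\begin{lemma}\label{lem:hilbert}
Let $S$ be a sample of size $s\ge8/\alpha^2$. With probability at least $7/8$, we have $|G_S-G_P|\le\alpha$ on all of $\R^d$.
\end{lemma}

\begin{proof}
The functions $\phi_x(u)=(4/\pi)^{d/4}e^{-2\norm{u-x}^2}$ are unit vectors in $L^2(\R^d)$ with $\langle\phi_x,\phi_p\rangle=e^{-\norm{x-p}^2}$. Let $\mu_S$ be the mean of $\phi_p$ over $p\in S$. Then $|G_S(x)-G_P(x)|=|\langle\phi_x,\mu_S-\mu_P\rangle|\le\norm{\mu_S-\mu_P}$ for every $x$. Independence gives $\E\norm{\mu_S-\mu_P}^2\le1/s$, and Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{Algorithm for Low Dimension}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Run Algorithm~\ref{alg:low} on the sample $S$ of Lemma~\ref{lem:net}. With probability at least $1-\delta$ the conclusion of that lemma holds, and then $M_S\ge M_P-3\beta\ge3\rho/4$. By Theorem~\ref{thm:det}, the output satisfies
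\[
G_P(x')\ge M_S-3\alpha-3\beta\ge M_P-9\beta\ge(1-\eps)M_P .
\]
After the input is read, the time is at most $Z\log(n/\delta)$ with $Z=L^{O(d)}/(\eps^2\rho)$. The $\log n$ is harmless: $Z\log n=Z\log(n/Z)+Z\log Z\le n+Z\log Z$, and $\log Z=O(dL)$.
\end{proof}

\subsection{Algorithm for High Dimension}\label{sec:high}

Set $k=\lceil2L/\eps\rceil$, $s=\lceil8/\alpha^2\rceil$, $m=\lceil16s^{k+1}/\alpha^2\rceil$ and $T=\lceil\log_4(2/\delta)\rceil$.

\begin{algorithm}[H]
\caption{Searching averages of sample points}\label{alg:high}
\textbf{input}: a point set $P\subset\R^d$, parameters $\eps,\rho,\delta$
\begin{algorithmic}[1]
\FOR{$j\gets1$ to $T$}
\STATE Draw a sample $S$ of size $s$ and an independent hashing map $\Pi:\R^d\to\R^m$
\STATE Let $y_j$ be a $k$-average $y$ of $S$ that maximizes the score $G_{\Pi S}(\Pi y)$
\ENDFOR
\STATE Draw a fresh sample $V$ of size $\lceil2\alpha^{-2}\log(4T/\delta)\rceil$
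\STATE \textbf{return} a point $y_j$ that maximizes $G_V(y_j)$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Consider one iteration. By Lemma~\ref{lem:hilbert}, with probability at least $7/8$ we have $|G_S-G_P|\le\alpha$ everywhere. Given $S$, apply Lemma~\ref{lem:hash} to the at most $s^{k+1}$ vectors $y-p$, where $y$ is a $k$-average of $S$ and $p\in S$. With probability at least $7/8$, every score is within $\alpha$ of $G_S(y)$.

Suppose both events occur. Then $M_S\ge M_P-\alpha\ge\alpha$, so $M_S^{1/k}\ge e^{-L/k}\ge1-\eps/2$. By Lemma~\ref{lem:avg},
\[
G_P(y_j)\ge G_S(y_j)-\alpha\ge M_S^{1+1/k}-3\alpha\ge(1-\eps/2)M_P-4\alpha .
\]
Some iteration achieves this, except with probability $4^{-T}\le\delta/2$. By Hoeffding's inequality, $|G_V(y_j)-G_P(y_j)|\le\alpha/2$ for all $j$, except with probability $\delta/2$. The output then has value at least $(1-\eps/2)M_P-5\alpha\ge(1-\eps)M_P$.

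For the running time, an iteration hashes $S$ in time $O((d+m)|S|)$. By linearity, each $\Pi y$ is an average of hashed points, so all scores are computed in time $O(s^k(k+s)m)=e^{O(L^2/\eps)}$. Only the winning average is formed in $\R^d$, from its multiplicities, in time $O(k+d|S|)$. The last step takes time $O(Td|V|)$. Both $|S|$ and $|V|$ are $O(\min\{n,T/\alpha^2\})$, so the total is
\[
O\big(nd+Te^{O(L^2/\eps)}+Td\min\{n,T/\alpha^2\}\big).
\]
Since $T=O(\log\frac1\delta)$, this is the stated bound.
\end{proof}

\appendix
\section{Technical Proof}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:joint}]
We use induction on $d$. For $d=1$, compute the characteristic polynomial of $A_1$. Sturm's theorem counts its distinct real roots in any interval with $N^{O(1)}$ operations (see~\cite{BPR}). Bisect $[-B,B]$ repeatedly, keeping the at most $N$ half-open pieces that contain a root, with the endpoint $-B$ tested separately. After $O(\log(2B/h))$ rounds the pieces have length at most $h$, and we list one point from each.

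Let $d\ge2$, and put $W=N^4$ and $\eta=h/(13W^2)$. Apply the case $d=1$ to $A_1$ and to $A_2$ with accuracy $\eta$, and let $C\subset\R^2$ be the product of the two lists. If $C$ is empty, return the empty list.

We first find a linear form that separates $C$. If $(a,b)$ is the difference of two points of $C$, then $|a+tb|<|b|$ holds for at most two integers $t$. There are fewer than $W/2$ unordered pairs of points. So by trying $t=1,\dots,W$ we find a $t$ with $|b|\le|a+tb|$ for every difference, and then also $|a|\le(1+t)|a+tb|$. Writing $\lambda(c)=c_1+tc_2$, we have
\begin{equation}\label{eq:sep}
\norm{c-c'}_\infty\le2W\,|\lambda(c)-\lambda(c')|\qquad(c,c'\in C).
\end{equation}
Now recurse on the $d-1$ matrices $A_1+tA_2,A_3,\dots,A_d$, with range $2WB$ and accuracy $\eta$. In each returned point, replace the first coordinate $y$ by a pair $c\in C$ that minimizes $|\lambda(c)-y|$. Output these at most $N$ points.

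To check the output, let $z\in[-B,B]^d$ be a joint eigenvalue. Then $(z_1+tz_2,z_3,\dots,z_d)$ is a joint eigenvalue of the new matrices, with the same vector $v$. So some returned point is within $\eta$ of it; let $y$ be the first coordinate of that point. Some $c'\in C$ is within $\eta$ of $(z_1,z_2)$, so $|\lambda(c')-y|\le(2+t)\eta\le3W\eta$. The chosen pair $c$ obeys the same bound. By~\eqref{eq:sep}, $\norm{c-c'}_\infty\le12W^2\eta$, so $c$ is within $13W^2\eta=h$ of $(z_1,z_2)$.

Each of the $d$ levels costs $(dN)^{O(1)}\log(2B/h)$ for its own values of $B$ and $h$, and multiplies $B/h$ by $26W^3$. The total time is therefore $(dN)^{O(1)}\log(2B/h)$.
\end{proof}

\end{document}
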